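# A short proof of the Hong–Rowell–Wang theorem on the E₆ and Haagerup doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Rowell and Wang proved seven properties of the quantum doubles of the even parts of the $E_6$ and Haagerup subfactors. Their proof starts from explicit half-braidings and modular data. We prove all seven by hand, without computing a half-braiding or an $S$-matrix. Apart from the identification of one subcategory, the only information used about the two unitary categories is their fusion rules.

## 1. Introduction

We write tensor products as products and direct sums as sums. Let $\mathcal E$ and $\mathcal H$ be the unitary fusion categories of [HRW].

* $\mathcal E$ has simple objects $1,y,x$, with
$$y^2=1,\qquad xy=yx=x,\qquad x^2=1+y+2x.$$
Put $\delta=\dim x=1+\sqrt3$.
* $\mathcal H$ has simple objects $\alpha^i,\alpha^i\rho$ for $i\in\mathbb Z/3$, with
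$$\alpha^3=1,\qquad \alpha\rho=\rho\alpha^{-1},\qquad \rho^2=1+\rho+\alpha\rho+\alpha^2\rho .$$
Put $d=\dim\rho=(3+\sqrt{13})/2$.

As in [HRW], a *quantum group category* is a Deligne product of categories $\mathcal C(\mathfrak g,q,\ell)$, where $\mathfrak g$ is a simple Lie algebra and $q^2$ is a primitive $\ell$-th root of unity. Non-unitary choices are included.

**Theorem** ([HRW, Theorem 1.1]). *Let $\mathcal Z$ be $\mathcal Z(\mathcal E)$ or $\mathcal Z(\mathcal H)$.*

1. *$\mathcal Z$ is prime: its only modular subcategories are $\mathrm{Vec}$ and $\mathcal Z$. In particular it is not a product of two nontrivial modular categories.*
2. *The global dimension of $\mathcal Z$ is not an integer. Hence $\mathcal Z$ is not the Chern–Simons–Witten category of a finite group or a torus.*
3. *$\mathcal Z$ is not monoidally equivalent to a quantum group category.*
4. *$\mathcal Z$ is not the double of a braided fusion category.*
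5. *The representation of $\mathrm{SL}(2,\mathbb Z)$ given by $\mathcal Z$ has finite image.*
6. *Some simple object of $\mathcal Z(\mathcal E)$ gives representations of the braid groups $B_n$ with infinite image for all $n\ge3$.*
7. *$\mathcal Z(\mathcal E)$ decomposes as a bimodule category $\mathcal Z_0\oplus\mathcal Z_1$ over a premodular subcategory $\mathcal Z_0$, which is braided equivalent to the integer-spin part of $\mathcal C(\mathfrak{sl}_2,e^{\pm\pi i/12},12)$. The category $\mathcal Z(\mathcal H)$ has no such decomposition: it has no proper nontrivial fusion subcategory.*

### Previous proofs

The proof in [HRW] solves the half-braiding equations for $\mathcal E$ and uses Izumi's computation of the modular data of $\mathcal Z(\mathcal H)$ [Iz]. It then works with the resulting $10\times10$ and $12\times12$ matrices.

Later work gives better descriptions of these data. Evans and Gannon [EG] simplified Izumi's formulas. Gannon, Schopieray and Yadav [GSY] proved the simplified form for untwisted cyclic Haagerup–Izumi categories of odd order. Bischoff [Bi] realized $\mathcal Z(\mathcal E)$ by a simple current extension of $\mathrm{SU}(2)_{10}\times\mathrm{Spin}(11)_1$.

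Two parts are now special cases of substantial general theorems. Part (5) follows from the congruence subgroup theorem of Ng and Schauenburg [NS]. The existence of an infinite braid image follows from the recent theorem that modular categories with only finite braid images are weakly integral [LR, A+]. We use none of these results.

### What is new

The contribution is the proof. Its steps compare with those of [HRW] as follows.

| Part | Proof in [HRW] | Proof here |
|---|---|---|
| (1), (4), (7) | Full fusion tables, the classification of premodular categories of rank 3, and the Tuba–Wenzl classification | A naturality argument that finds all fusion subcategories, and the standard construction of $\mathcal E$ |
| (3) | Generating functions for ranks, then elimination of candidates | The grading by weights modulo roots, duality, and one inequality |
| (5) | Relations between explicit matrices, and a computer calculation of a group order | Integrality of traces of periodic braids |
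| (6) | Explicit braiding eigenvalues, an irreducibility criterion, and a density theorem | The inequality $\lvert 1-\sqrt3\rvert<1$ |

Several ingredients are known ideas.

* Lemma 1(a) is a case of [DNO, Theorem 3.12]. We prove it directly.
* Steps 1 and 2 of Section 4 follow the method of Ostrik [Os].
* Lemma 4 uses the familiar splitting of the torus state space by a fermion; compare [B+].
* The traces in Section 7 are a form of the generalized Frobenius–Schur indicators of [NS]. The finiteness principle applied to them is Kronecker's.
* Comparing Galois conjugation with the unitarizability of finite groups, as in Section 8, is a standard device. It is also used in [LR].

We prove exactly the theorem above. The supplementary results of [HRW], such as density of the braid images, are not treated.

## 2. Standard facts

Let $\mathcal C$ be a unitary fusion category, $D=\dim\mathcal C$, and $F:\mathcal Z(\mathcal C)\to\mathcal C$ the forgetful functor. All dimensions are Frobenius–Perron dimensions. Let $K$ be the complex vector space whose basis is the set of simple objects of $\mathcal Z(\mathcal C)$. Let $N_X$ be the matrix of multiplication by $X$ on $K$.

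**(A) Modularity** ([M1], [BK, §3.1], [EGNO, Ch. 8]). The category $\mathcal Z(\mathcal C)$ is modular, with dimension $D^2$ and Gauss sum $D$. Its matrices $S$ and $T=\mathrm{diag}(\theta_X)$ are unitary and have entries in a cyclotomic field. The twists $\theta_X$ are roots of unity. We have $(ST)^3=S^2$, and $S^2$ is the permutation $X\mapsto X^*$. By the Verlinde formula, $SN_XS^{-1}$ is diagonal with entries $S_{XZ}/S_{1Z}$.

**(B) Centralizers** ([M2, Theorem 3.2]). For a fusion subcategory $\mathcal A\subset\mathcal Z(\mathcal C)$, let $\mathcal A'$ consist of the objects having trivial double braiding with all of $\mathcal A$. Then $\mathcal A''=\mathcal A$ and $\dim\mathcal A\cdot\dim\mathcal A'=D^2$.

**(C) Induction** ([Os, §2.2]). For a simple object $a\in\mathcal C$, put $I(a)=\sum_Z[FZ:a]\,Z$, summed over the simple objects of $\mathcal Z(\mathcal C)$. Then
$$FI(a)=\sum_{b\text{ simple}}b\,a\,b^* .$$
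The twist is the identity on $I(1)$. It has quantum trace $0$ on $I(a)$ for $a\neq1$.

**(D) Dimensions** ([EGNO, §§3.5, 6.3]). The components of a faithfully graded fusion category have equal dimension. If a tensor functor $\mathcal P\to\mathcal A$ between fusion categories is *dominant*, meaning that every object is a summand of an image, then $\dim\mathcal A\le\dim\mathcal P$. Equality holds only if the functor is an equivalence.

From now on $\mathcal C$ is $\mathcal E$ or $\mathcal H$. The fusion rules give
$$\dim\mathcal E=2+\delta^2=6+2\sqrt3,\qquad \dim\mathcal H=3+3d^2=\tfrac12(39+9\sqrt{13}).$$
In both cases $D^2$ is irrational.

## 3. Subcategories, and the double of $\mathcal H$

**Lemma 1.** *Let $\mathcal A$ be a fusion subcategory of $\mathcal Z(\mathcal C)$.*

*(a) If some $FA$ with $A\in\mathcal A$ has a non-invertible simple summand, then $F$ is fully faithful on $\mathcal A'$.*

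*(b) Otherwise $F$ is fully faithful on $\mathcal A$.*

*(c) If $Z$ is simple and $FZ$ is a sum of invertible objects, then $FZ$ is simple and determines $Z$.*

*Proof.* (a) Each non-invertible simple object generates $\mathcal C$. So every object of $\mathcal C$ is a summand of some $FA$ with $A\in\mathcal A$.

Write $e_Z(a):FZ\otimes a\to a\otimes FZ$ for the half-braiding of $Z$. Let $Z_1,Z_2\in\mathcal A'$, and let $f:FZ_1\to FZ_2$ be any morphism of $\mathcal C$. We must show that
$$(\mathrm{id}_a\otimes f)\,e_{Z_1}(a)=e_{Z_2}(a)\,(f\otimes\mathrm{id}_a)\qquad\text{for all }a\in\mathcal C.$$
For $A\in\mathcal A$, triviality of the double braiding says that $e_{Z_i}(FA)=e_A(FZ_i)^{-1}$. So for $a=FA$ the required identity is the naturality of $e_A$. It passes to summands of $FA$ by the naturality of $e_{Z_1}$ and $e_{Z_2}$.

(b) In this case $\dim\mathcal A$ is an integer, so $\dim\mathcal A'=D^2/\dim\mathcal A$ is irrational. Thus $\mathcal A'$ satisfies the hypothesis of (a), and $F$ is fully faithful on $\mathcal A''=\mathcal A$.

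(c) Apply (b) to the subcategory of all $Z$ for which $FZ$ is a sum of invertible objects. ∎

**Proposition 2.** *The only fusion subcategories of $\mathcal Z(\mathcal H)$ are $\mathrm{Vec}$ and $\mathcal Z(\mathcal H)$. Every simple object $Z\ne1$ has $\dim Z\ge3d$.*

*Proof.* Each $FZ$ commutes with every object of $\mathcal H$, and $1$ is the only simple object with this property. So $\mathrm{Vec}$ is the only fusion subcategory on which $F$ is fully faithful. By Lemma 1, every $\mathcal A$ satisfies $\mathcal A=\mathrm{Vec}$ or $\mathcal A'=\mathrm{Vec}$. With (B), this proves the first claim.

If $Z\ne1$ is simple, then $FZ$ contains some $\alpha^i\rho$, by Lemma 1(c). Conjugation by $\alpha$ fixes $FZ$ and permutes the three objects $\alpha^i\rho$ cyclically. So $FZ$ contains all three. ∎

## 4. The double of $\mathcal E$

We use the identities $2+\delta=\sqrt3\,\delta$ and $D^2=12\delta^2$.

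**Step 1: simple objects.** By (C),
$$FI(1)=3\cdot1+y+2x,\qquad FI(y)=1+3y+2x,\qquad FI(x)=2\cdot1+2y+8x .$$
The multiplicity of $a$ in $FI(a)$ is $\sum_Z[FZ:a]^2$. Hence each of $I(1)$ and $I(y)$ is a sum of three distinct simple objects.

Write $I(1)=1+U+W$. Both $FU$ and $FW$ contain $1$ once, and both contain $x$ by Lemma 1(c). So we may label them so that
$$FU=1+x,\qquad FW=1+y+x .$$
Then $I(y)=W+Y+V$, where $FY$ and $FV$ each contain $y$ once and $FY+FV=2y+x$. We label them so that
$$FY=y,\qquad FV=y+x .$$
Each remaining simple object $X_i$ has $FX_i=m_ix$, and $\sum m_i^2=8-3=5$.

**Step 2: twists.** Let $\theta_i$ be the twist of $X_i$. By (C) we have $\theta_U=\theta_W=1$. The trace of the twist on $I(y)$ gives
$$\theta_Y+(1+\delta)\theta_V+(2+\delta)=0 .$$
This is the equality case of the triangle inequality, so $\theta_Y=\theta_V=-1$.

In the trace on $I(x)$, the terms from $U$ and $V$ cancel. What remains is $(2+\delta)+\delta\sum m_i^2\theta_i=0$, that is,
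$$\sum m_i^2\theta_i=-\sqrt3. \tag{4.1}$$
If some $m_i$ were $2$, the left side would have modulus at least $4-1=3$. So there are five objects $X_i$, each with $FX_i=x$.

**Step 3: parity.** Comparing images under $F$ gives $Y^2=1$, $YU=V$ and $YW=W$. The double braiding of $Y$ with a simple object $Z$ is therefore a sign $\varepsilon(Z)$, and
$$\theta_{YZ}=-\varepsilon(Z)\,\theta_Z. \tag{4.2}$$
Call $Z$ *even* if $\varepsilon(Z)=1$ and *odd* otherwise. This defines a $\mathbb Z/2$-grading
$$\mathcal Z(\mathcal E)=\mathcal Z_0\oplus\mathcal Z_1,\qquad \mathcal Z_0=\langle Y\rangle' .$$

By (4.2), the objects $1,Y,U,V$ are even, and every simple object fixed by $Y$ is odd. In particular $W$ is odd. The odd part has dimension $D^2/2=6\delta^2$, of which $W$ contributes $3\delta^2$. So exactly three of the $X_i$ are odd, say $X_1,X_2,X_3$.

The even objects $X_4,X_5$ are not fixed by $Y$. Hence $YX_4=X_5$ and $\theta_5=-\theta_4$, and (4.1) becomes
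$$\theta_1+\theta_2+\theta_3=-\sqrt3. \tag{4.3}$$

**Proposition 3.** *The fusion subcategories of $\mathcal Z(\mathcal E)$ are*
$$\mathrm{Vec}\subset\langle Y\rangle\subset\mathcal Z_0\subset\mathcal Z(\mathcal E),$$
*of dimensions $1$, $2$, $D^2/2$ and $D^2$.*

*Proof.* Suppose $F$ is fully faithful on $\mathcal A$. Then $\mathcal A$ is $\mathrm{Vec}$ or $\langle Y\rangle$, or it has simple objects $1,Y,X_i$ with the fusion rules of $\mathcal E$. In the last case $X_i$ would be odd because $YX_i=X_i$, and even because it is a summand of $X_i^2$. So that case does not occur.

By Lemma 1 and (B), every fusion subcategory is $\mathrm{Vec}$, $\langle Y\rangle$, or the centralizer of one of these. ∎

**Lemma 4.** *Some simple object of $\mathcal Z(\mathcal E)$ is not self-dual.*

*Proof.* Let $\Delta=\mathrm{diag}(\varepsilon(Z))$. The Verlinde formula gives $SN_YS^{-1}=\Delta$. Since $Y$ is self-dual, $S^2$ commutes with $N_Y$, so also $S\Delta S^{-1}=N_Y$.

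The number of simple objects fixed by $Y$ is $\operatorname{tr}N_Y=\operatorname{tr}\Delta=6-4=2$. After renumbering, $Y$ fixes $W$ and $X_1$ and exchanges $X_2$ with $X_3$. Then $\theta_2=\theta_3$ by (4.2), so (4.3) gives $|2\theta_2+\sqrt3|=1$. Thus $\operatorname{Re}\theta_2=-\sqrt3/2$, and $\theta_2^6=-1$.

The common $(-1)$-eigenspace of $N_Y$ and $\Delta$ in $K$ is the line spanned by $v=X_2-X_3$. Conjugation by $S$ exchanges $N_Y$ and $\Delta$, so $Sv=sv$ for some scalar $s$. Also $Tv=\theta_2v$.

The relation $(ST)^3=S^2$ gives $s=\theta_2^{-3}$. Hence $S^2v=-v$, which says that $X_2^*=X_3$. ∎

## 5. Proofs of (1), (2), (4) and (7)

**(1)** This follows from Propositions 2 and 3. Neither $\langle Y\rangle$ nor $\mathcal Z_0$ is modular, because $Y$ lies in each and centralizes each.

**(2)** The number $D^2$ is irrational. A twisted double of a finite group $G$ has dimension $|G|^2$. The category of a torus has only invertible simple objects, so its dimension is also an integer.

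**(4)** A braided fusion category $\mathcal B$ embeds in $\mathcal Z(\mathcal B)$, and $\dim\mathcal Z(\mathcal B)=(\dim\mathcal B)^2$. An equivalence $\mathcal Z\simeq\mathcal Z(\mathcal B)$ would therefore give a fusion subcategory of $\mathcal Z$ of dimension $D$. By Propositions 2 and 3 there is none.

**(7)** The statement about $\mathcal Z(\mathcal H)$ is Proposition 2. The grading of Step 3 decomposes $\mathcal Z(\mathcal E)$ as a $\mathcal Z_0$-bimodule category. It remains to identify $\mathcal Z_0$. For this, and nowhere else, we use the standard construction of $\mathcal E$.

Let $\mathcal P$ be the integer-spin part of $\mathcal C(\mathfrak{sl}_2,e^{\pm\pi i/12},12)$. The sum $R$ of its simple objects of spins $0$ and $3$ is a commutative algebra, and $\mathcal E$ is the category of $R$-modules in $\mathcal P$ ([Xu], [KO, §6]). The two signs give the two complex conjugate versions of $\mathcal E$ [HH]. The simple objects of $\mathcal P$ have dimensions $1,\delta,1+\delta,1+\delta,\delta,1$, so
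$$\dim\mathcal P=24+12\sqrt3=D^2/2 .$$

As for any commutative algebra, the braiding of $\mathcal P$ gives each free module $M\otimes R$ a half-braiding. This defines a braided tensor functor $\Phi:\mathcal P\to\mathcal Z(\mathcal E)$. The summands of its images form a fusion subcategory $\mathcal A$. This subcategory contains an object of dimension $\delta$, and $\dim\mathcal A\le D^2/2$ by (D).

Proposition 3 forces $\mathcal A=\mathcal Z_0$. Thus $\dim\mathcal A=\dim\mathcal P$, and by (D) the functor $\Phi:\mathcal P\to\mathcal Z_0$ is a braided equivalence. ∎

## 6. Proof of (3)

We use two basic features of the construction of $\mathcal C(\mathfrak g,q,\ell)$ from tilting modules ([AP]; see also [Ro]).

* **(Q1)** Its simple objects $L_\lambda$ are indexed by the dominant weights with $\langle\lambda,\vartheta^\vee\rangle\le k$. Here $k$ is an integer, and $\vartheta$ is the highest root or the highest short root. Both are determined by $\mathfrak g$ and $\ell$.
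* **(Q2)** The multiplicity of $L_\nu$ in $L_\lambda L_\mu$ is at most the corresponding multiplicity for representations of $\mathfrak g$.

Suppose $\mathcal Z$ is monoidally equivalent to a quantum group category. The fusion subcategories of $\mathcal Z$ form a chain, so only one factor is nontrivial. Thus $\mathcal Z\simeq\mathcal C(\mathfrak g,q,\ell)$ with $\mathfrak g$ simple and $k\ge1$.

Let $\Gamma$ be the weight lattice modulo the root lattice. By (Q2), the class of $\lambda$ defines a $\Gamma$-grading. The grading is faithful, because each nonzero class contains a minuscule weight, whose pairing with $\vartheta^\vee$ is at most $1$.

The trivial component is then a fusion subcategory of irrational dimension $D^2/|\Gamma|$. By Propositions 2 and 3, we have $|\Gamma|\le2$ for $\mathcal Z(\mathcal E)$ and $|\Gamma|=1$ for $\mathcal Z(\mathcal H)$.

*The case $\mathcal Z(\mathcal E)$.* Here $\mathfrak g$ has type $A_1$, $B_r$, $C_r$, $E_7$, $E_8$, $F_4$ or $G_2$. All its representations are self-dual. By (Q2) with $\nu=0$, every $L_\lambda$ is self-dual. This contradicts Lemma 4.

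*The case $\mathcal Z(\mathcal H)$.* Here $\mathfrak g$ has type $G_2$, $F_4$ or $E_8$. The highest short root $\omega$ (for $E_8$, the highest root) is the least nonzero dominant weight in the dominance order. Since $\vartheta$ is dominant and some nonzero weight satisfies (Q1), so does $\omega$.

The representation of $\mathfrak g$ with highest weight $\omega$ has tensor square, respectively,
$$\begin{aligned}
\mathbf 7^{\otimes2}&=\mathbf 1+\mathbf 7+\mathbf{14}+\mathbf{27},\\
\mathbf{26}^{\otimes2}&=\mathbf 1+\mathbf{26}+\mathbf{52}+\mathbf{273}+\mathbf{324},\\
\mathbf{248}^{\otimes2}&=\mathbf 1+\mathbf{248}+\mathbf{3875}+\mathbf{27000}+\mathbf{30380}.
\end{aligned}$$
By (Q2), $L_\omega^2$ is a sum of at most five distinct simple objects. Their squared dimensions add up to at most $D^2$. Proposition 2 and the Cauchy–Schwarz inequality give
$$9d^2\le(\dim L_\omega)^2\le\sqrt5\,D=3\sqrt5\,(1+d^2).$$
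But $d>3$, so $3d^2/(1+d^2)>2.7>\sqrt5$. This is a contradiction. ∎

## 7. Proof of (5)

This argument applies to the double of any unitary fusion category. Let $G=\langle S,T\rangle$.

We recall how this representation arises in the TQFT ([Tu, Ch. IV], [BK, Ch. 4]). The space $K$ is the state space of the torus. A colored ribbon graph in the solid torus defines a vector of $K$, compatibly with the graphical calculus. The core colored by $A$ gives the basis vector $A$.

An oriented simple closed curve on the boundary, colored by $X$, acts on $K$ by being added to the graph. The longitude acts as $N_X$. The mapping class group $\mathrm{SL}(2,\mathbb Z)$ acts with image $G$, and conjugates the operator of a curve to the operator of its image.

**Lemma 5.** *For $g\in G$ and $X$ simple, the entries of $gN_Xg^{-1}$ are algebraic integers.*

*Proof.* This matrix is the operator of a curve colored by $X$ that winds $m$ times along the core and $n$ times around it. Reversing the curve and dualizing $X$ if necessary, we may assume $m\ge0$.

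If $m=0$, the curve is a meridian and the matrix is diagonal. Its diagonal entries are eigenvalues of the integer matrix $N_X$.

Let $m>0$. The curve together with the core colored by $A$ is the closure of a braid $\beta$. In this braid, $m$ equally spaced strands colored $X$ rotate through the angle $2\pi n/m$ about a strand colored $A$. We may ignore framings, since they only contribute roots of unity.

Write the identity of $AX^m$ as a sum of projections onto simple summands. Factor each projection through its summand, and slide one of the two factors around the solid torus. This shows that the $(B,A)$ entry of the matrix is the ordinary trace of $\beta$ on the vector space $\operatorname{Hom}(B,AX^m)$.

Now $\beta^m$ is a power of the full twist. The full twist acts on this space by the root of unity $\theta_B\theta_A^{-1}\theta_X^{-m}$. So $\beta$ acts with finite order, and its trace is a sum of roots of unity. ∎

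Let $\mathbb F$ be a cyclotomic field containing the entries of $S$ and $T$. Each automorphism $\sigma$ of $\mathbb F$ commutes with complex conjugation, so $\sigma(g)$ is unitary for every $g\in G$. Hence the entries of
$$\sigma(gN_Xg^{-1})=\sigma(g)\,N_X\,\sigma(g)^{-1}$$
are bounded by the operator norm of $N_X$. Only finitely many algebraic integers of $\mathbb F$ have all their conjugates within this bound. By Lemma 5, the set
$$\Omega=\{gN_Xg^{-1}: g\in G,\ X\text{ simple}\}$$
is finite.

The kernel $G_0$ of the conjugation action of $G$ on $\Omega$ therefore has finite index. Let $h\in G_0$. It commutes with the matrices $SN_XS^{-1}$, which span all diagonal matrices, so $h$ is diagonal. It also commutes with each $N_X$, which sends the basis vector $1$ to the basis vector $X$. So $h$ is a scalar.

Finally, $\det G$ is finite because $S$ and $T$ have finite order. Only finitely many scalar matrices have determinant in $\det G$. Hence $G_0$ is finite, and so is $G$. ∎

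## 8. Proof of (6)

Take $X=X_4$ from Section 4. Its dual is even, lies over $x$, and has twist $\theta_4\ne\theta_5$. So $X^*=X$.

The object $X^2$ is even and contains $1$ once. It does not contain $Y$, because $YX\ne X$. Since $F(X^2)=1+y+2x$, it follows that
$$X^2=1+V+X_j\qquad\text{for some }j\in\{4,5\}.$$

The braiding $c=c_{X,X}$ acts on each summand $Z$ by a scalar $\lambda_Z$ with $\lambda_Z^2=\theta_Z\theta_X^{-2}$. In particular $|\lambda_1|=1$ and $\lambda_V=\pm i\lambda_1$. The quantum trace of $c$ is
$$\theta_X\delta=\lambda_1+(1+\delta)\lambda_V+\delta\lambda_{X_j}.$$
If $\lambda_{X_j}=\lambda_1$, the right side would have modulus $\sqrt2\,(1+\delta)\ne\delta$. So $\lambda_1$ differs from both other eigenvalues. The projection $p$ of $X^2$ onto $1$ is therefore a polynomial in $c$.

In $\operatorname{End}(X^3)$, put $c_1=c\otimes\mathrm{id}$ and $c_2=\mathrm{id}\otimes c$, and define $p_1,p_2$ from $p$ in the same way. The zigzag identities give the Temperley–Lieb relation
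$$p_1p_2p_1=\delta^{-2}p_1\ne0 .$$

Suppose $c_1$ and $c_2$ generate a finite group. Regard these elements as matrices, acting on $\operatorname{End}(X^3)$ by left multiplication. Apply to all entries a field automorphism $\tau$ of $\mathbb C$ with $\tau(\sqrt3)=-\sqrt3$.

The matrices $\tau(c_1),\tau(c_2)$ still generate a finite group, so they are unitary for some inner product. Each $\tau(p_i)$ is an idempotent and a polynomial in the unitary $\tau(c_i)$. It is therefore an orthogonal projection. Taking norms in the conjugated Temperley–Lieb relation gives
$$(1-\sqrt3)^{-2}=\|\tau(p_1)\tau(p_2)\tau(p_1)\|\le1,$$
which is false.

So the image of $B_3$ is infinite. For $n\ge3$, tensoring with the identity of $X^{n-3}$ embeds this image in the image of $B_n$. This proves (6) and completes the proof of the theorem. ∎
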